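\documentclass[11pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\PT}{\mathcal{PT}}

\begin{document}

\title{Exact phase boundary for $\PT$-symmetry breaking in the steady state of a noisy gain-loss system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two resonators with balanced, saturable gain and loss are known to switch from a thermal steady state to a weak lasing state with broken $\PT$ (parity and time-reversal) symmetry. So far this transition has been located by simulations and by a heuristic escape-rate criterion. Here we prove that it becomes sharp as the thermal diffusion rate vanishes, and we determine the phase boundary. At any fixed temperature the symmetry breaks when the gain reaches four times the coupling. At high temperature the boundary is set by a balance between an activation barrier and the entropy of the thermal state. The barrier opens with the exponent $7/2$, and at large gain it is $2-4\sqrt2/3\approx0.11$ times the earlier estimate. In the high-temperature limit the critical gain is therefore about $26$ times the value given by the escape-rate criterion. We also find an intermediate regime, in which the system is almost always lasing but rare thermal bursts make its intensity correlations diverge.
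\end{abstract}

\maketitle

\section{Introduction}

The observation of Bender and Boettcher~\cite{BB} that $\PT$-symmetric operators can have real spectra has led to a broad study of systems with balanced gain and loss. Their long-time behavior is governed by saturation and noise. Kepesidis \emph{et al.}~\cite{K} found numerically that two saturable resonators in a hot environment pass from a thermal state to a symmetry-broken lasing state. They estimated the transition point by freezing the gain mode and equating a Kramers rate for the loss mode with the bare damping rate. Related transitions were later found in oscillator networks~\cite{HR} and in finite-dimensional quantum systems~\cite{HKRR,NS}, and noise-induced escape has recently been simulated for a Duffing dimer~\cite{TSZ}. For the saturable dimer, however, we know of no derivation of the noisy steady state or of its phase boundary. The difficulty is that the noiseless system has an unbounded family of closed orbits. The damping that confines the system vanishes together with the noise, so the usual weak-noise theory of stationary distributions~\cite{FW} does not apply directly.

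In this work we solve this problem for the model of reference~\cite{K}. We classify the long-time behavior of all noiseless trajectories and construct exact conserved quantities at large amplitudes. From these we obtain the relative weight of the thermal and the lasing state, uniformly in the temperature. The result corrects both sides of the earlier criterion, namely the barrier and the quantity with which it must be compared. All proofs are given in the appendices.

\section{Model}

We consider a gain mode and a loss mode with coupling $g$, bare damping rate $\gamma$ and thermal occupation $N_{\rm th}$. Gain and loss have the same maximal rate $\Gamma$ and saturate with the occupation $n$ as $(1+n/n_0)^{-2}$. This is the three-level mechanism used for all noisy systems in reference~\cite{K}. We measure time in units of $1/g$ and the amplitudes $\alpha,\beta$ in units of $\sqrt{n_0}$, and we set $b=i\beta$. The state $x=(\alpha,b)\in\mathbb C^2=\mathbb R^4$ then obeys
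\begin{equation}\label{sde}
dx=\Big[v(x)-\frac{\sigma^2}{N}x\Big]dt+\sigma\,dB,\qquad
v=\begin{pmatrix}\kappa f(\alpha)-b\\ \alpha-\kappa f(b)\end{pmatrix},\qquad
f(a)=\frac{a}{(1+|a|^2)^2}.
\end{equation}
Here $B$ is a standard Wiener process in $\mathbb R^4$, and
\begin{equation}
\kappa=\frac{\Gamma}{g},\qquad N=\frac{N_{\rm th}}{n_0},\qquad \sigma^2=\frac{\gamma N_{\rm th}}{gn_0}.
\end{equation}
Quantum noise is added in section~\ref{sec:quantum}.

The generator $\mathcal L$ of equation~\eqref{sde} is elliptic and satisfies $\mathcal L|x|^2\le\kappa/2+4\sigma^2-2\sigma^2|x|^2/N$. Hence there is a unique, ergodic steady state $P$~\cite{Kh}, which is invariant under global phase rotations. We study the limit $\sigma\to0$ at fixed $\kappa$. The temperature parameter $N$ may depend on $\sigma$ in any way, as long as it is bounded away from zero. In particular $\gamma/g=\sigma^2/N\to0$, which is the $\PT$-symmetric limit.

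\section{$\PT$-symmetry breaking in the absence of noise}\label{sec:det}

Up to a global phase, $\PT$ acts as $R:(\alpha,b)\mapsto(b^*,\alpha^*)$, and it reverses the flow $\dot x=v(x)$. We identify states that differ by a global phase and, as is customary for dimers~\cite{Ram}, use Stokes variables
\begin{equation}
S=|\alpha|^2+|b|^2,\qquad Z=|\alpha|^2-|b|^2,\qquad w=\alpha^*b=y+iq.
\end{equation}
They satisfy $Z^2=S^2-4|w|^2$, and $R$ only changes the sign of $Z$. With $Q=1+S+|w|^2$ and $d\tau=Z\,dt$, the noiseless equations become
\begin{equation}\label{tau}
\frac{dw}{d\tau}=1-\frac{\kappa(2+S)w}{Q^2},\qquad
\frac{dS}{d\tau}=\frac{2\kappa(1-|w|^2)}{Q^2}.
\end{equation}
A fixed point with $Z\ne0$ requires $w=1$, $S=\kappa-2$ and $Z^2=\kappa(\kappa-4)$, and so exists only for $\kappa>4$. The solution with $Z>0$ is the stable lasing state of reference~\cite{K}, which we call $L$. Its mirror image $L'=RL$ is a repeller.

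On the symmetric surface $Z=0$ we have $\dot Z=4\kappa|w|/(1+|w|)^2-4y$. Let $\Sigma$ be the closure of the part of this surface on which $\dot Z<0$. In appendix~\ref{app:det} we prove two global properties.
\begin{itemize}
\item[(i)] There is a smooth function $I=S+O(S^{-1/2})$ that is exactly conserved wherever $I\ge I_0$, for a constant $I_0$ that depends on $\kappa$.
\item[(ii)] Every trajectory other than $L'$ meets $\Sigma$, accumulates on $\Sigma$, converges to $L$, or converges to the origin.
\end{itemize}

\section{Steady-state $\PT$-symmetry breaking}

The cost of a fluctuation $x(t)$ is its action~\cite{FW}
\begin{equation}\label{action}
\mathcal A=\frac12\int|\dot x-v(x)|^2dt .
\end{equation}
Let $V(x,x')$ be the infimum of $\mathcal A$ over all paths from $x$ to $x'$. We define the barrier $W(\kappa)=V(L,\Sigma)>0$ for $\kappa>4$, and $W(\kappa)=0$ for $\kappa\le4$. We also split phase space into an inner region $I\le2I_0$ and an outer region $I>2I_0$, with steady-state probabilities $P_{\rm in}$ and $P_{\rm out}$.

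Our main result, proved in appendix~\ref{app:ss}, is that for $\sigma\to0$ and uniformly in $N$,
\begin{equation}\label{main}
\frac{P_{\rm out}}{P_{\rm in}}=N^2\exp\Big[-\frac{W(\kappa)+o(1)}{\sigma^2}\Big].
\end{equation}
In the same limit the distribution has the following shape.
\begin{itemize}
\item[(a)] For $\kappa>4$, the distribution conditioned on the inner region concentrates on $L$.
\item[(b)] For $N\to\infty$, the distribution conditioned on the outer region is thermal. That is, $X=x/\sqrt N$ converges, with all moments, to the Gaussian $\pi^{-2}e^{-|X|^2}$.
\item[(c)] For $\kappa\le4$ and fixed $N$, no probability escapes to infinity, and every limit of $P$ is $\PT$ invariant.
\end{itemize}

Consider first a fixed temperature. By equation~\eqref{main}, (a) and (c), the limiting steady state is symmetric for $\Gamma\le4g$ and equals $L$ for $\Gamma>4g$, however large $N_{\rm th}/n_0$ may be. The value $\Gamma/g\approx7.5$ reported in reference~\cite{K} for $N=10$ is thus a shift caused by finite $\gamma$.

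The thermal phase extends beyond $\kappa=4$ when the temperature grows such that
\begin{equation}
\theta=\lim\sigma^2\ln N=\lim\frac{\gamma N_{\rm th}}{gn_0}\ln\frac{N_{\rm th}}{n_0}
\end{equation}
is positive. The system is then thermal with probability tending to one if $W<2\theta$, and lasing with probability tending to one if $W>2\theta$. The line
\begin{equation}\label{line}
W(\kappa)=2\theta
\end{equation}
is a first-order transition, at which the barrier balances the entropy $\ln N^2$ of two thermal modes.

Averages switch at different points. For $\kappa>4$, properties (a) and (b) give
\begin{equation}
\langle S^k\rangle=P_{\rm in}\big[(\kappa-2)^k+o(1)\big]+P_{\rm out}N^k\big[(k+1)!+o(1)\big],
\end{equation}
so the thermal component dominates the $k$th moment up to $W=(k+2)\theta$. In the same way we obtain the symmetry parameter $\Delta=\langle(|\alpha|-|b|)^2\rangle/\langle S\rangle$ of reference~\cite{K} and the intensity correlation $g^{(2)}=\langle|\alpha|^4\rangle/\langle|\alpha|^2\rangle^2$. With $u=W/\theta$ they behave as follows.
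\begin{center}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline
range & typical state & $\Delta$ & $g^{(2)}$\\
\hline
$u<2$ & thermal & $1-\pi/4$ & $2$\\
$2<u<3$ & lasing & $1-\pi/4$ & $N^{u-2+o(1)}$\\
$3<u<4$ & lasing & $(\kappa-4)/(\kappa-2)$ & $N^{4-u+o(1)}$\\
$u>4$ & lasing & $(\kappa-4)/(\kappa-2)$ & $1$\\
\hline
\end{tabular}
\end{center}
For $2<u<4$ a single measurement almost always finds the lasing state, but rare thermal bursts make $g^{(2)}$ diverge. The jump of $\Delta$ lies in the middle of this regime, at $W=3\theta$.

\section{The activation barrier}

In appendix~\ref{app:W} we evaluate $W$ at both ends of the broken phase by matching upper and lower bounds. For $\kappa\to4^+$,
\begin{equation}\label{Wsmall}
W=[c_0+o(1)](\kappa-4)^{7/2},\qquad
c_0=\frac{\pi}{32}\int_0^1\frac{k\,dk}{K(k)},\qquad
K(k)=\int_0^{2\pi}\frac{\sin^2\chi\,d\chi}{\sqrt{1+k\cos\chi}}.
\end{equation}
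Since $\pi\le K\le8\sqrt2/3$, we have $0.013<c_0<0.016$. The exponent exceeds the familiar values $3/2$ and $2$ for saddle-node and pitchfork bifurcations~\cite{Dy,CS}. The reason is that $L$ is born as a focus with a very small damping rate, of order $(\kappa-4)^{3/2}$. For $\kappa\to\infty$,
\begin{equation}\label{Wlarge}
W=[c_\infty+o(1)]\,\kappa,\qquad c_\infty=2-\frac{4\sqrt2}{3}\approx0.114 .
\end{equation}
The line on which $\Delta$ jumps therefore has the asymptotes
\begin{equation}\label{asym}
\frac{\Gamma}{g}\simeq4+\Big(\frac{3\theta}{c_0}\Big)^{2/7}\quad(\theta\to0),\qquad
\frac{\Gamma}{g}\simeq\Big(\frac{27}{2}+9\sqrt2\Big)\theta\approx26.2\,\theta\quad(\theta\to\infty).
\end{equation}

We can now compare with reference~\cite{K}, where $|\alpha|$ is frozen at its lasing value and the loss mode sees a potential barrier $\Delta U$. In the present limit the criterion given there reads $2\Delta U=\theta$. That potential has a minimum at the lasing amplitude only for $\kappa>16/3$, so it cannot describe the onset at $\kappa=4$. For large $\kappa$ it gives $2\Delta U\simeq\kappa$ and hence $\Gamma/g\simeq\theta$.

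The factor $26.2$ in equation~\eqref{asym} has two sources. A factor $3$ comes from the volume and the energy of the thermal state. A factor $1/c_\infty\approx8.7$ arises because the gain mode is soft: it is cheaper to let $|\alpha|$ first wander from $\sqrt\kappa$ to about $0.3\kappa$, which removes most of the barrier for the loss mode. These statements are asymptotic, and they do not contradict the agreement with simulations found in reference~\cite{K} at moderate parameters.

\section{Quantum noise}\label{sec:quantum}

The amplifier noise derived in reference~\cite{K} multiplies the diffusion rate of the gain mode by $1+\lambda G$, where $G=(1+|\alpha|^2)^{-3}$ and $\lambda=\Gamma/(\gamma N_{\rm th})$. In appendix~\ref{app:q} we show that equation~\eqref{main} and properties (a)--(c) hold for every fixed $\lambda$. The only change is that the $\alpha$-part of the action~\eqref{action} is divided by $1+\lambda G$. The new barrier satisfies
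\begin{equation}\label{Wq}
W/(1+\lambda)\le W_\lambda\le W .
\end{equation}
The threshold $\Gamma=4g$, the exponent $7/2$ and the four regimes in the table thus persist for any finite ratio of quantum to thermal noise.

\section{Conclusions}

We have derived the weak-noise steady state of the saturable $\PT$-symmetric dimer and replaced the escape-rate criterion by an asymptotically exact phase boundary. The probability and the successive moments of the energy switch at distinct points, which leaves a regime of intermittent lasing with very large intensity correlations. We have not determined the prefactor in equation~\eqref{main}, and at intermediate $\kappa$ the barrier is given only as a variational problem. Arrays, the case $N_{\rm th}=0$ and the fully quantum regime $n_0\sim1$ are not covered by our proofs.

\appendix

\section{Dynamics in the absence of noise}\label{app:det}

In appendices~\ref{app:det} and~\ref{app:ss}, constants may depend on $\kappa$ and on the lower bound for $N$. Gradients are taken in $\mathbb R^4$, where
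\begin{equation}\label{grad}
\begin{gathered}
|\nabla S|^2=4S,\quad|\nabla y|^2=|\nabla q|^2=S,\quad\nabla y\cdot\nabla q=0,\\
\nabla S\cdot\nabla w=4w,\quad\nabla^2S=8,\quad\nabla^2w=0 .
\end{gathered}
\end{equation}

\subsection{Conserved quantities}

For $\sqrt Q\ge4\kappa$, equation~\eqref{tau} gives $dy/d\tau\ge1/2$. We can then use $y$ as the parameter,
\begin{equation}\label{yode}
\frac{dS}{dy}=\frac{2\kappa(1-|w|^2)}{Q^2-\kappa(2+S)y},\qquad
\frac{dq}{dy}=-\frac{\kappa(2+S)q}{Q^2-\kappa(2+S)y}.
\end{equation}
These equations also make sense outside the physical cone $S\ge2|w|$. For a point with large $S$, let $(I,J)$ be the values of $(S,q)$ obtained by integrating them to $y=0$. Both are conserved by construction.

To estimate them, let $\ell^2=S+q^2$ at the starting point, and measure $y$ and the changes of $S$ and $q$ in units of $\ell$. While these changes are small, $Q$ is comparable to $\ell^2+y^2$. The two right-hand sides of equation~\eqref{yode} are then bounded by $C\ell^{-2}/(1+y^2/\ell^2)$ and $C\ell^{-1}/(1+y^2/\ell^2)$, respectively. The same bounds hold for their first and second derivatives in the rescaled variables. They are integrable in $y/\ell$, so Gronwall's inequality yields
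\begin{equation}\label{IJ}
\partial^j(I-S)=O(\ell^{-1-j}),\qquad\partial^j(J-q)=O(\ell^{-j}),\qquad j=0,1,2,
\end{equation}
where $\partial$ is any derivative with respect to $S$, $y$ or $q$. By equation~\eqref{grad},
\begin{equation}\label{Iest}
|\nabla I|^2=4I+O(1),\quad x\cdot\nabla I=2I+O(1),\quad\nabla^2I=8+O(I^{-1/2}),\quad\nabla^2J=O(S/\ell^2).
\end{equation}
We extend $I$ smoothly to small $S$. We choose $I_0$ so large that the region of this extension, $L$ and $L'$ all lie in $I<I_0$. This proves (i), and it shows that every trajectory is bounded.

\subsection{Limit sets}

At $L$, the $(y,S)$ block of the Jacobian of equation~\eqref{tau} has trace $-(\kappa-4)/\kappa$ and determinant $4/\kappa^2$, and the eigenvalue along $q$ is $-1$. Hence $L$ attracts and $L'$ repels.

The surface $q=0$ is invariant. Each of its halves $Z>0$ and $Z<0$ is a copy of the wedge $S>2|y|$. There, direct differentiation gives
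\begin{equation}\label{dulac}
\partial_y\Big(e^{3S/2}\frac{dy}{d\tau}\Big)+\partial_S\Big(e^{3S/2}\frac{dS}{d\tau}\Big)
=-\kappa e^{3S/2}\,\frac{Z^2+3(y^2-1)^2}{Q^3}<0 .
\end{equation}
By Dulac's criterion, the wedge contains no closed orbit.

On $Z=0$ the condition $\dot Z<0$ reads $\cos(\arg w)>\kappa/(1+|w|)^2$. This defines a connected, unbounded set $\Sigma^\circ$ with closure $\Sigma$. The flow crosses all points of $Z=0$ outside $\Sigma$ transversally towards $Z>0$, except for the origin when $\kappa>1$. In that case the origin is a hyperbolic saddle, with $Z>0$ on its local unstable manifold and $Z<0$ on its local stable manifold.

To prove (ii), take a trajectory whose forward closure avoids $\Sigma$ and whose limit set $\Omega$ is not just the origin. Then $Z$ eventually has a fixed sign, and $\Omega$ can meet $Z=0$ only at the origin. If $\Omega$ contained the origin, it would contain points of both local manifolds of the saddle, and hence both signs of $Z$. So $Z\ne0$ on $\Omega$. By equation~\eqref{tau}, $|q|$ is eventually monotonic and therefore constant on $\Omega$, which forces $q=0$ there. The Poincar\'e--Bendixson theorem and equation~\eqref{dulac} now show that $\Omega$ contains $L$ or $L'$. The trajectory thus converges to $L$ or equals $L'$.

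\section{Steady-state distribution}\label{app:ss}

\subsection{Large amplitudes}\label{app:radial}

We apply stationarity to functions of $I$, in the spirit of the level-set method of reference~\cite{HJLY}. Let $\varphi'$ have compact support in $(I_0,\infty)$. Because $v\cdot\nabla I=0$ holds exactly, $\langle\mathcal L\varphi(I)\rangle=0$ reduces to $\langle a\varphi''+c\varphi'\rangle=0$, with
\begin{equation}\label{ac}
a=\tfrac14|\nabla I|^2=I+O(1),\qquad
c=\tfrac14\nabla^2I-\frac{x\cdot\nabla I}{2N}=2-\frac IN+O\big(I^{-1/2}+N^{-1}\big).
\end{equation}
Note that $\sigma$ has dropped out. Let $m$ be the distribution of $I$ weighted by $a$. The identity says that $m'=hm$ in the sense of distributions, where $h(I)$ is an average of $c/a$ over a level set of $I$. Thus
\[
h=\frac2I-\frac1N+O\Big(I^{-3/2}+\frac1{NI}\Big).
\]
Integrating, and dividing by $I+O(1)$, we obtain the probability density of $I$,
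\begin{equation}\label{radial}
p(I)=p_0\,Ie^{-I/N+r(I)},\qquad|r(I')-r(I)|\le C\Big[I^{-1/2}+\frac1N\ln\frac{I'}{I}\Big],
\end{equation}
for $I_0<I\le I'$. If $P_{\rm sh}$ denotes the probability of the shell $I_0<I\le2I_0$, it follows that
\begin{equation}\label{entropy}
C^{-1}N^2\le P_{\rm out}/P_{\rm sh}\le CN^2 .
\end{equation}
It also follows that for $N\to\infty$ the variable $s=I/N$, conditioned on the outer region, converges with all moments to the density $se^{-s}$.

To prove (b), let $P_\infty$ be any limit of the conditional distribution of $X=x/\sqrt N$. We use test functions with compact support away from $X=0$, and now let $S$ and $q$ refer to $X$. For such functions $\mathcal L$ converges uniformly to the generator of the rotation $\dot\alpha=-b$, $\dot b=\alpha$. So $P_\infty$ is invariant under this rotation and under global phases. It is therefore determined by the joint distribution of the normal-mode intensities $S/2\pm q$.

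Next we apply $(N/\sigma^2)\mathcal L$ to $\varphi(I/N,J/N)$. By equations~\eqref{IJ} and~\eqref{Iest}, the result converges uniformly to $\mathcal L_0\varphi(S,q)$, where $\mathcal L_0=\frac12\nabla_X^2-X\cdot\nabla_X$, apart from the term containing $\nabla^2J$. That term is bounded and tends to zero away from $q=0$. Hence
\begin{equation}
|\langle\mathcal L_0\varphi\rangle_\infty|\le C\sup|\partial_q\varphi|\;P_\infty(q=0).
\end{equation}
Take $\varphi=\zeta(S)\sqrt{q^2+\epsilon^2}$ with a cutoff $\zeta\ge0$. Then $\mathcal L_0\varphi$ is bounded below uniformly in $\epsilon$, and on $q=0$ it equals $\zeta S/(2\epsilon)+O(1)$. Letting $\epsilon\to0$ gives $P_\infty(q=0)=0$, so $\langle\mathcal L_0\varphi\rangle_\infty=0$ for all test functions.

Since $S$ has the density $Se^{-S}$, the cutoffs at $S=0$ and $S=\infty$ can be removed. For a homogeneous polynomial $\varphi(S,q)$ of degree $k$ we obtain $4k\langle\varphi\rangle_\infty=\langle\nabla^2\varphi\rangle_\infty$. By equation~\eqref{grad} this recursion fixes all moments to their Gaussian values, which proves (b).

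\subsection{Paths of zero cost}

The cost $V$ is continuous, obeys the triangle inequality and vanishes along the flow $\phi_t$ of $v$. Reflecting a path and running it backwards preserves its action, so $V(x,x')=V(Rx',Rx)$.

We first show that $V=0$ between any two points of $\Sigma$. Let $x\in\Sigma^\circ$. If its trajectory returns to $Z=0$, it is closed, as for any reversible flow~\cite{LR}. Otherwise it stays in $Z<0$ and, by (ii), accumulates at a point $e$ with $Z=0$. Then $V(\phi_1x,e)=0$ and $V(e,x)=V(x,e)=0$. In both cases $V(\phi_1x,x)=0$, and by reflection $V(x,\phi_{-1}x)=0$. The path $\phi_{t-1}x+t(x'-x)$ with $0\le t\le1$ now gives
\begin{equation}
V(x,x')\le C|x-x'|^2
\end{equation}
on bounded sets. Dividing a smooth curve in $\Sigma^\circ$ into $n$ steps, we obtain a total cost $O(1/n)\to0$, as claimed. This use of a quadratic bound is borrowed from weak KAM theory~\cite{FFR}.

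The circle $L'$ and the stable manifold of the saddle have dimension at most two. By (ii), every other point has zero cost to $\Sigma$ or to $L$. For $\kappa>4$ the basin of $L$ is a bounded open subset of $\mathbb R^4$, so its boundary has dimension at least three. This boundary is closed and invariant, and by (ii) it must meet $\Sigma$. Thus $V(\Sigma,L)=0$. By continuity we conclude that, for all $x$,
\begin{equation}\label{zero}
V(x,\Sigma)\le W\quad(\text{all }\kappa),\qquad V(x,L)=0\quad(\kappa>4).
\end{equation}

\subsection{Weight of the shell}

We use two results from chapters 5 and 6 of reference~\cite{FW}. Both allow a correction to the drift that vanishes uniformly on compact sets, such as $-\sigma^2x/N$.
\begin{itemize}
\item[(F1)] For $\epsilon>0$ and small $\sigma$, the process stays in a fixed tube around a given path with probability at least $e^{-(\mathcal A+\epsilon)/\sigma^2}$. This holds uniformly for bounded starting points, durations and actions.
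\item[(F2)] Let $D$ be a smooth bounded domain. Suppose that every limit set in $\overline D$ lies in one of two compact classes $K_1,K_2\subset D$ of points connected both ways at zero cost. Suppose also that $K_2$ is empty or leads to $K_1$ at zero cost within $D$. Then the mean exit time from $D$ is $e^{[V(K_1,\partial D)+o(1)]/\sigma^2}$, uniformly for starting points near an attracting $K_1$. This is a special case of theorem 5.3 in chapter 6.
\end{itemize}

\emph{Lower bound.} By equation~\eqref{zero}, every inner point can be joined to a point of $\Sigma$ with $I=3I_0/2$ at a cost below $W+\epsilon$. By compactness the durations are bounded by some $T$. We extend all paths to duration $T$ along the flow, which conserves $I$. Stationarity and (F1) give
\begin{equation}\label{low}
P_{\rm sh}\ge e^{-(W+2\epsilon)/\sigma^2}P_{\rm in}.
\end{equation}
Since $P_{\rm sh}\le P_{\rm in}$, equations~\eqref{entropy} and~\eqref{low} prove equation~\eqref{main} for $\kappa\le4$.

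\emph{Upper bound.} Let $\kappa>4$ and $V_L(x)=V(L,x)$. This function is positive away from $L$, because $L$ is asymptotically stable. Any point with zero cost to $\Sigma$ has $V_L\ge W$. This includes $L'$, since $V(L',\Sigma)=V(\Sigma,L)=0$. By (ii), the set $V_L<W$ therefore lies in $I<I_0$, and all its trajectories converge to $L$ or to the origin.

Choose $0<c_1<c_2<W$ with $V_L(0)\notin[c_1,c_2]$. Choose a smooth domain $D\supset L$ with $V_L<c_2$ on $\overline D$ and $V_L\ge c_1$ on $\partial D$. We apply (F2) with $K_1=L$, and with $K_2$ the class of the origin if the origin lies in $D$. In that case $V_L(0)<c_1$, so paths of small cost from the origin to $L$ stay in $D$. The mean exit time from a small neighborhood $D_0$ of $L$ is thus at least $e^{(c_1-\epsilon)/\sigma^2}$.

On the other hand, by equation~\eqref{zero} and (F1), the process reaches $D_0$ from any inner point within a fixed time $T$ with probability at least $e^{-2\epsilon/\sigma^2}$. After an exit from $D$, the mean time spent \emph{in the inner region} before the return to $D_0$ is therefore at most $Te^{2\epsilon/\sigma^2}$. This is true however long the excursions to the outer region last. Applying the ergodic theorem to successive cycles $D_0\to\partial D\to D_0$, we find
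\begin{equation}\label{up}
P(I\le2I_0,\ V_L\ge c_2)\le Te^{-(c_1-3\epsilon)/\sigma^2}P_{\rm in}.
\end{equation}
The set on the left contains the shell. Letting $c_1\to W$ and using equations~\eqref{entropy} and~\eqref{low} proves equation~\eqref{main}. Taking $c_2$ small proves (a).

\subsection{Fixed temperature}

For fixed $N$, equation~\eqref{radial} shows that no probability escapes to infinity as $\sigma\to0$. Every limit of $P$ is invariant under the flow of $v$, and so it is carried by recurrent trajectories. A recurrent trajectory that avoids $Z=0$ has $q=0$, since $|q|$ would otherwise be strictly monotonic. It is then a fixed point or a closed orbit in the wedge, and for $\kappa\le4$ there are none. A recurrent trajectory that meets $Z=0$ is either a symmetric fixed point or crosses $Z=0$ twice. In the second case it is a closed orbit that $R$ maps onto itself. The invariant distribution on each of these orbits is $R$ invariant, which proves (c).

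\subsection{Amplifier noise}\label{app:q}

For $\lambda>0$ the action lies between $\mathcal A/(1+\lambda)$ and $\mathcal A$. This gives equation~\eqref{Wq} and leaves all zero-cost relations unchanged, so only appendix~\ref{app:radial} has to be modified. There $a$ changes by $O(1)$, and $c$ acquires the term $\lambda G+O(I^{-1/2})$.

Let $\Theta_t$ be the rotation $\dot\alpha=-b$, $\dot b=\alpha$, and set
\[
\tilde G(x)=\int_0^{2\pi}\Big(1-\frac t{2\pi}\Big)G(\Theta_tx)\,dt .
\]
Along this rotation $|\alpha|^2\ge(S/2)\cos^2(t-t_0)$ for some $t_0$. Hence $\tilde G$ and its first two derivatives are $O(S^{-1/2})$, and integration by parts gives $v\cdot\nabla\tilde G=-G+O(S^{-1/2})$. Replacing $I$ by $I+2\lambda\sigma^2\tilde G$ therefore restores the estimates in equation~\eqref{ac}. In the proof of (b), the additional terms are bounded and tend to zero away from $\alpha=0$. By rotation invariance this set has zero weight under $P_\infty$.

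\section{Evaluation of the barrier}\label{app:W}

For a function $\Phi(x)$ let $H=v\cdot\nabla\Phi+\frac12|\nabla\Phi|^2$. Along any path,
\begin{equation}\label{HJ}
\frac{d\Phi}{dt}\le\tfrac12|\dot x-v|^2+H,
\end{equation}
with equality if $\dot x=v+\nabla\Phi$. Where $H\le0$, the action is thus at least the increase of $\Phi$. This gives our lower bounds, and explicit paths give the upper bounds.

\subsection{Large gain}

Let $F(z)=z^2/[2(1+z^2)]$, so that $F'=f$. For $0<\rho<\rho_m=\max f$, let $z_-(\rho)<z_+(\rho)$ be the positive roots of $f(z)=\rho$. Set $F_*(\rho)=\rho z_--F(z_-)$, so that $F_*'=z_-$. With $a=\alpha/\kappa$ we define
\begin{equation}
\Psi(a,b)=2F(|b|)-2\,{\rm Re}(a^*b)+4F_*(|a|).
\end{equation}
On $|a|=\rho$, $|b|=z_+(\rho)$ we have $\Psi\ge\Psi_+(\rho)=2F(z_+)-2\rho z_++4F_*$. The derivative $\Psi_+'=4z_--2z_+$ is increasing, so $\Psi_+$ is smallest at the value $\rho_*$ where $z_+=2z_-$. Solving $f(2z)=f(z)$ gives $z^2=(\sqrt2-1)/(4-\sqrt2)$, $\rho_*\approx0.30$, and
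\begin{equation}
\Psi_+(\rho_*)=2F(2z)-4F(z)=2-\frac{4\sqrt2}{3}=c_\infty .
\end{equation}

\emph{Lower bound.} Consider the set $|a|\le\rho_m$, $|b|\le z_+(|a|)$, $\Psi\le c_\infty-\epsilon$. The first two inequalities are strict on it, since equality in either implies $\Psi\ge c_\infty$. The set is compact, because for small $|a|$ and $1\le|b|\le z_+$ we have $\Psi\ge\frac12-2|a|$. For large $\kappa$ it contains $L$, where $\Psi\to0$. Since $W$ is also the cost of reaching arbitrarily distant points of $\Sigma$, it suffices to bound the cost of crossing the layer $\epsilon\le\Psi\le c_\infty-\epsilon$ of this set.

Take $\Phi=(1-\epsilon)\kappa\Psi$ and write $b_0=z_-(|a|)\,a/|a|$. Then
\begin{equation}
\frac{H}{1-\epsilon}=-2\epsilon\kappa^2|f(b)-a|^2+[\kappa f(\kappa a)-b]\cdot(4b_0-2b)+\frac{1-\epsilon}{2}|4b_0-2b|^2 .
\end{equation}
In the layer, $f(b)=a$ only at points $b=b_0$ with $|a|$ bounded away from zero. There the last two terms add up to $-2\epsilon|b_0|^2+O(\kappa^{-2})$, so $H<0$ in a fixed neighborhood of these points. Elsewhere the first term dominates the others, which are $O(\kappa)$. Hence $W\ge(1-\epsilon)(c_\infty-2\epsilon)\kappa$ for large $\kappa$.

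\emph{Upper bound.} We use a path with three stages and a large constant $M$.

(1) Starting at $L$, take $\alpha$ and $b$ real with $\dot\alpha=b=z_-(\alpha/\kappa)$, until $\alpha=\kappa\rho_*$. Along the way $0\le\kappa f(\alpha)\le b$, so the $\alpha$-component of $\dot x-v$ lies between $b$ and $2b$. The cost is at most $2\kappa F_*(\rho_*)+O(1/\kappa)$.

(2) Hold $\alpha$ fixed and let $\dot b=\kappa(|f(b)-\rho_*|+\epsilon)$, until $b=M$. The cost is at most $2\kappa\int_{z_-}^{z_+}(f-\rho_*)\,db+\epsilon M\kappa+O(1/\kappa)$. The leading terms of the first two stages add up to $\kappa\Psi_+(\rho_*)$.

(3) For $0\le t\le1$ take $\alpha=\kappa\rho_*\cos t-M\sin t$ and $b=\kappa\rho_*\sin t+M\cos t+iMt$. Since $|f(b)|\le|b|^{-3}$, the cost is $O(\kappa M^{-5}+M^2)$.

For large $\kappa$ the end point has $S\le\kappa^2/2$ and $q\ge M\kappa\rho_*/2$. As long as $S\le\kappa^2$ and $q$ exceeds half of this bound, $dy/d\tau=1+O(M^{-3})$. By equation~\eqref{yode}, the total changes of $S$ and $\ln q$ are then $O(M^{-1})$ and $O(M^{-3})$. So the noiseless trajectory stays away from $q=0$, and by (ii) it leads to $\Sigma$ at zero cost. Letting $\kappa\to\infty$, $\epsilon\to0$ and $M\to\infty$, in this order, proves equation~\eqref{Wlarge}.

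\subsection{Close to threshold}

Let $\delta=\kappa-4$, and introduce coordinates $\xi=k(\cos\chi,\sin\chi)$ centered at $L$ by
\begin{equation}
S-2y=\delta(1+\xi_1),\qquad S+2y=\kappa+\delta\xi_2 .
\end{equation}
We first work in the region $k\le1-\epsilon$, $q^2\le\delta^3/\epsilon$. There $Z=2\sqrt{\delta(1+\xi_1)}\,[1+O(\delta)]$, so the region does not meet $\Sigma$. Equation~\eqref{grad} gives
\[
|\nabla\xi_2|^2=\frac{32+O(\delta)}{\delta^2},\quad|\nabla\xi_1|^2=O(1/\delta),\quad\nabla\xi_1\cdot\nabla\xi_2=0,\quad\nabla q\cdot\nabla\xi_i=\frac{4q}{\delta}.
\]
Expanding equation~\eqref{tau}, we find
\begin{equation}
\frac{d\xi}{d\tau}=\tfrac12(-\xi_2,\xi_1)+\delta\,u_1(\xi)+O(\delta^2k+q^2/\delta),\qquad
\frac{dq}{d\tau}=-[1+O(\delta)]q .
\end{equation}
Here $u_1$ is the sum of a linear map with trace $-1/4$ and a quadratic map. The angular mean of $\xi\cdot u_1$ is therefore $-k^2/8$. Its oscillating part can be absorbed in a polynomial $E=k^2/2+O(\delta k^2)$, which then satisfies $dE/d\tau=-\delta E/4+O(\delta^2k^2+q^2/\delta)$.

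For $0<s\le1$ we take
\begin{equation}
\Phi=\delta^{7/2}[\varphi(E)+\delta\,\psi(\xi)]+\epsilon\sqrt\delta\,q^2,\qquad
\varphi'(E)=\frac{s\pi}{32K(\sqrt{2E})},\quad\varphi(0)=0 .
\end{equation}
Substitution gives
\begin{equation}\label{Hsmall}
\begin{split}
H={}&2\delta^5\sqrt{1+\xi_1}\Big[-\frac{E\varphi'}{4}+\frac{\partial_\chi\psi}{2}+\frac{8\varphi'^2\xi_2^2}{\sqrt{1+\xi_1}}\Big]\\
&-4\epsilon\delta q^2\big[\sqrt{1+\xi_1}-\epsilon+O(\delta)\big]+O(\delta^6k^2).
\end{split}
\end{equation}
We choose the smooth function $\psi=O(k^2)$ to cancel the oscillating part of the first bracket. To leading order this bracket then equals its angular mean, $-(1-s)E\varphi'/4$.

\emph{Lower bound.} For $s=1-\epsilon$ and small $\delta$, we have $H\le0$ throughout the region. By equation~\eqref{HJ}, $W$ is at least the minimum of $\Phi$ on its boundary, which is $[c_0-O(\epsilon)]\delta^{7/2}$.

\emph{Upper bound.} Set $s=1$ and follow $\dot x=v+\nabla\Phi$ in the invariant surface $q=0$. Along this path
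\[
\frac{dE}{d\tau}=\delta\Big[-\frac E4+\frac{16\varphi'\xi_2^2}{\sqrt{1+\xi_1}}\Big]+O(\delta^2E),
\]
and the angular mean of the leading term is $+\delta E/4$. The path thus spirals out of $L$ and reaches $k=1-\epsilon$, with $\int k^2dt=O(\delta^{-3/2})$. Since $H=O(\delta^6k^2)$, its action equals the increase of $\Phi$ up to $O(\delta^{9/2})$. It is therefore at most $[c_0+o(1)]\delta^{7/2}$.

From there we follow $\dot x=v+\delta^3Z\xi_2\nabla\xi_2$. This adds $[32+O(\delta)]\delta\xi_2$ to $d\xi_2/d\tau$ and leaves $d\xi_1/d\tau$ unchanged, so the motion in $\tau$ remains smooth at $Z=0$. The spiral grows at a rate of order $\delta$ and reaches $\xi_1=-1$ within $\tau=O(\epsilon/\delta)$. It arrives with $d\xi_1/d\tau\le0$, that is, at a point of $\Sigma$. The cost of this last piece is $[16+O(\delta)]\delta^4\int Z\xi_2^2\,d\tau=O(\epsilon\delta^{7/2})$. Letting $\delta\to0$ and then $\epsilon\to0$ proves equation~\eqref{Wsmall}.

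\end{document}
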